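# Cokernels of random matrices over Dedekind domains: sharp local conditions and universality at all primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan proved that the cokernel of a random matrix over a Dedekind domain follows the Cohen–Lenstra law at any fixed finite set of primes, provided the entries avoid all affine hyperplanes. We replace this hypothesis by two weaker ones, both at their sharp thresholds. Over rings of integers of global fields we then determine the law of the whole cokernel. Already over $\mathbb Z$, this extends the global theorem of Nguyen and Wood to entries that are not identically distributed, have density $C\log n/n$, or have doubly exponential size.

## 1. Introduction

Let $T$ be a Dedekind domain, not a field, with $T/I$ finite for every nonzero ideal $I$. Primes are nonzero, and $q_{\mathfrak p}=|T/\mathfrak p|$. Fix an integer $u\ge0$ and put $m=n+u$. Let $M_n=(\xi_{ij})$ be an $n\times m$ matrix over $T$ with independent entries. Their laws may depend on $n$, and their reductions modulo nonzero ideals are assumed measurable.

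Put $\operatorname{cok}M_n=T^n/M_nT^m$. For a finite set $P$ of primes, put $\operatorname{cok}_PM_n=\operatorname{cok}M_n\otimes\prod_{\mathfrak p\in P}T_{\mathfrak p}$, where $T_{\mathfrak p}$ is the completion. *Universality at $P$* is the statement that
$$
\mathbb P(\operatorname{cok}_PM_n\simeq N)\longrightarrow \mu_P(N):=\frac1{|N|^u|\operatorname{Aut}N|}\prod_{\mathfrak p\in P}\prod_{j>u}(1-q_{\mathfrak p}^{-j})
$$
for every finite $T$-module $N$ supported on $P$.

### 1.1 Previous results

**Finitely many primes.** Wood [W] proved universality at $P$ over $\mathbb Z$. Yan [Y, Theorem 1.3] proved it for countable $T$ under the following hypothesis: whenever $T/I$ is an elementary abelian $p$-group, each entry avoids each affine $\mathbb F_p$-hyperplane of $T/I$ with probability at least a constant $\epsilon_I>0$.

Lvov [Lv] treated i.i.d. entries with a fixed law over one finite local ring, under a weaker condition involving only translates of subrings and ideals. He also obtained an exponential rate of convergence, and expressed the belief that his conditions are necessary.

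Now suppose that each entry avoids each residue class with probability at least $\alpha_n$. Lee [Le] over $\mathbb F_p$, and Jung–Lee–Yu [JLY] over $\mathbb Z_p$, reached $\alpha_n=c\log n/n$ for any $c>1$. Shen [S] reached $n\alpha_n-\log n\to\infty$ for cokernels and rational canonical forms over $\mathbb F_p$. Rajagopal [R] relaxes Wood's hypotheses in a different direction, which we do not pursue.

**All primes.** Nguyen and Wood [NW, Theorems 1.1 and 1.2] determined the law of the whole cokernel for $T=\mathbb Z$. They assume i.i.d. entries, $\alpha_n\ge n^{-1+\varepsilon}$, and $|\xi_{ij}|\le n^{O(1)}$. They note that the size bound can be relaxed somewhat but not removed. I know of no comparable universality theorem for other global fields.

### 1.2 New results

Let $R$ be a finite commutative ring. Subrings contain $1$. A **trap** in $R$ is a set $a+bS$, where $a\in R$, $b\in R^\times$, and $S\subsetneq R$ is a subring. A random element of $R$ is

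- **$\alpha$-balanced** if it avoids each coset of each maximal ideal with probability at least $\alpha$;
- **$\beta$-untrapped** if it avoids each trap with probability at least $\beta$.

For a nonzero proper ideal $I$, let $\beta_n(I)$ be the largest $\beta\le1$ such that every entry of $M_n$ is $\beta$-untrapped in $T/I$.

**Theorem A.** *Suppose that the entries are $\alpha_n$-balanced modulo each $\mathfrak p\in P$, where $n\alpha_n-\log n\to\infty$. If*
$$n^2\beta_n(I)\to\infty\quad\text{for every product }I\text{ of primes in }P,\tag{1}$$
*then universality at $P$ holds. If the entries of each $M_n$ are identically distributed, then (1) is also necessary.*

Theorem A contains Yan's theorem. Indeed, every trap, and every coset of a maximal ideal, in $T/I$ lies in a coset of a subgroup of some prime index $p$. That coset is the preimage of an affine hyperplane of $T/(I+pT)$. So Yan's hypothesis bounds $\alpha_n$ and each $\beta_n(I)$ below by constants.

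For the second theorem, let $K$ be a global field. Let $T\subset K$ be the ring of elements integral outside a finite nonempty set of places that contains the archimedean ones. Examples are $\mathcal O_K$ and $\mathbb F_q[t]$. Write $\zeta_T(j)^{-1}=\prod_{\mathfrak p}(1-q_{\mathfrak p}^{-j})$, so that $\zeta_T(1)^{-1}=0$. Let $h(x)=\sum_v\log\max(1,|x|_v)$ be the logarithmic height, with the normalized absolute values.

**Theorem B.** *Let $C_0=10^7$, $c_0=10^{-6}$, and $\alpha=\alpha_n\ge C_0\log n/n$. Assume:*

1. *every entry is $\alpha$-balanced modulo every prime;*
2. *$\mathbb E\,h(\xi_{ij})\le e^{c_0\alpha n}$ for all $i,j$;*
3. *$n^2\beta_n(I)\to\infty$ for every nonzero proper ideal $I$;*
4. *if $\operatorname{char}K>0$, then the entries are $\alpha$-untrapped modulo every prime, and entries in the same column have the same law up to translation.*

*Then, for every finite $T$-module $N$,*
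$$\mathbb P(\operatorname{cok}M_n\simeq N)\longrightarrow\frac1{|N|^u|\operatorname{Aut}N|}\prod_{j>u}\zeta_T(j)^{-1}.\tag{2}$$
*Moreover,*
$$\mathbb P(\operatorname{cok}M_n\text{ is cyclic})\longrightarrow\prod_{\mathfrak p}\Big(1+\frac1{q_{\mathfrak p}^{u+1}(q_{\mathfrak p}-1)}\Big)\prod_{j>u+1}\zeta_T(j)^{-1}.\tag{3}$$

For $T=\mathbb Z$, hypotheses 3 and 4 are vacuous. Theorem B therefore improves [NW] in three ways:

- the entries need not be identically distributed;
- the density $n^{-1+\varepsilon}$ is lowered to $C_0\log n/n$;
- the entries may be as large as $\exp(\exp(c_0\alpha n))$.

The density is optimal up to the constant, and for constant $\alpha$ so is the doubly exponential size (§6). We do not determine the best constants. For $T=\mathcal O_K$, the hypothesis of [Y, Theorem 1.1] together with the height bound now gives the law of the whole cokernel.

**Corollary C.** *Let $T=\mathcal O_K$ or $\mathbb F_q[t]$, and let $u\ge1$. Suppose the entries are copies of a fixed $\xi$ with $\mathbb Eh(\xi)<\infty$, whose support contains $0$ and $1$. Then (2) holds for all $N$ if and only if the support of $\xi$ generates $T$ as a ring.*

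For example, an $n\times(n+1)$ matrix over $\mathbb F_p[t]$ with entries uniform on $\{0,1,t\}$ is surjective with probability tending to $\prod_{j\ge1}(1-p^{-j})$. No finitely supported law on $\mathbb F_p[t]$ satisfies Yan's hypothesis.

### 1.3 Methods

Theorem A uses Wood's moment method. The new ingredients are an algebraic inequality (Lemma 1) and a Poisson sampling argument (Lemma 2).

Theorem B uses the swapping method of Kahn–Komlós–Szemerédi [KKS] and Tao–Vu [TV], which rests on Halász's level-set argument. Maples [M] and Nguyen–Paquette [NP] adapted it to one finite field. As in [NP, NW], we track the primes at which the rank has already dropped. The new idea is to swap over $T$ itself, in a way that preserves the drop in rank. The union bound over all primes then costs only the number of prime factors of one minor, and no inverse Littlewood–Offord theorem is needed.

## 2. Preliminaries

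We use two known facts.

**(M1)** Let $R$ be a finite commutative ring. Suppose random finite $R$-modules $X_n$ satisfy $\mathbb E\#\operatorname{Sur}(X_n,N)\to|N|^{-u}$ for all finite $R$-modules $N$. Then $\mathbb P(X_n\simeq N)$ has a limit depending only on $R,u,N$. If $R=T/\prod_{\mathfrak p\in P}\mathfrak p^{e+1}$ and $\prod_{\mathfrak p\in P}\mathfrak p^e$ kills $N$, this limit is $\mu_P(N)$. This is due to Sawin and Wood [SW]; see [Y, Theorem 3.1 and the proof of Theorem 3.2] for this form.

**(M2)** The measure $\mu_P$ is a probability measure, and $\sum_X\mu_P(X)\#\operatorname{Sur}(X,N)=|N|^{-u}$ for finite $N$ supported on $P$ [CL]. In particular, universality at $P$ implies convergence in total variation.

We also need some Fourier analysis. Let $z_1,\dots,z_n$ be independent random elements of a finite abelian group $N$, with independent copies $z_i'$. For a character $\chi$, put
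$$\psi(\chi)=\sum_i\big(1-|\mathbb E\chi(z_i)|^2\big)=\sum_i\mathbb E\big(1-\operatorname{Re}\chi(z_i-z_i')\big).$$
Fourier inversion and $\sqrt{1-w}\le e^{-w/2}$ give
$$\Big|\,|N|\,\mathbb P\Big(\sum z_i=0\Big)-1\Big|\le\sum_{\chi\ne1}e^{-\psi(\chi)/2}.\tag{4}$$

Since $2\psi(\chi)=\sum_i\mathbb E|1-\chi(z_i-z_i')|^2$, the function $\sqrt\psi$ is symmetric and subadditive. For a subgroup $H\le N$, let $H^\perp$ be the group of characters trivial on $H$. By orthogonality,
$$\text{on }H^\perp,\ \ \psi\text{ has mean }\ \sigma=\sum_i\mathbb P(z_i-z_i'\notin H)\ \text{ and }\ 0\le\psi\le2\sigma.\tag{5}$$

Finally, if $0\le w\le2s$ and $w$ has mean $s$, then convexity gives, for $t\ge0$,
$$\mathbb Ee^{-tw}\le\tfrac12(1+e^{-2ts})\le e^{-ts+t^2s^2/2}.\tag{6}$$
Shen [S] uses the same convexity bound.

## 3. Moments over a finite ring

Fix a finite commutative ring $R$ and a finite $R$-module $N$, and put $\nu=|N|$. In this section, constants depend only on $R,N,u$. We use repeatedly that a proper ideal of a subring of $R$ lies in a maximal ideal of $R$, by lying over. A product such as $AS$ denotes the additive group generated by the products of elements.

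**Lemma 1.** *Let $H\le N$ and $A\le R$ be additive subgroups with $AR=R$. Put*
$$B=\{v\in N:Av\subset H\},\qquad S=\{r\in R:rH\subset H\}.$$
*Then $|B|$ divides $|H|$. If $|B|=|H|$, then $AS=bS$ and $B=b^{-1}H$ for some $b\in R^\times$.*

*Proof.* Let $\Lambda=(\mathbb Z/|R|\mathbb Z)((x))$. For a finite abelian group $G$ killed by $|R|$, the Laurent series $G((x))$ form a $\Lambda$-module. It has one composition factor $\mathbb F_p((x))$ for each composition factor $\mathbb Z/p$ of $G$.

Let $f=\sum a_kx^k$ be a polynomial whose coefficients list the elements of $A$. It is nonzero modulo every maximal ideal of $R$. The radical of $R$ is nilpotent, so $f$ is a unit of $R((x))$. Multiplication by $f$ is therefore a $\Lambda$-linear injection $B((x))\to H((x))$. Hence $|B|$ divides $|H|$.

Suppose $|B|=|H|$. Then the injection is bijective, so $af^{-1}H\subset aB((x))\subset H((x))$ for all $a\in A$. Writing $f^{-1}=\sum g_kx^k$, we obtain $Ag_k\subset S$ for all $k$. Also $\sum_k a_kg_{-k}=1$.

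Let $e_i$ be the primitive idempotents of the ring $S$. Each $Se_i$ is local, so some term $a_{k(i)}g_{-k(i)}e_i$ is a unit of $Se_i$. Put
$$g=\sum_i g_{-k(i)}e_i,\qquad a^*=\sum_i a_{k(i)}e_i\in AS.$$
Then $gA\subset S$ and $ga^*\in S^\times$. Hence $g\in R^\times$ and $gAS=S$. Take $b=g^{-1}$. Finally, $v\in B$ if and only if $ASv\subset H$, which holds if and only if $bv\in H$. ∎

Let $\xi\in R$ be $\alpha$-balanced and $\beta$-untrapped, with $\alpha\le\frac12$. Put $\Delta=\xi-\xi'$, where $\xi'$ is an independent copy, and put $\eta=2\alpha(1-\alpha)$. A probability vector with entries at most $1-\alpha$ has sum of squares at most $(1-\alpha)^2+\alpha^2$. So $\Delta$ avoids each maximal ideal with probability at least $\eta$. Conditioning on $\xi'$ shows that $\Delta$ avoids each trap with probability at least $\beta$.

**Lemma 2.** *Let $H\le N$ be an additive subgroup, let $d(v)=\mathbb P(\Delta v\notin H)$, and let $\lambda,t>0$.*

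*(a) We have $|H|^{-1}\sum_{v\in N}e^{-\lambda d(v)}\le1+Ce^{-\lambda\eta}$.*

*(b) If $H$ is not a submodule and $\lambda\eta$ is sufficiently large, then the same quantity is at most $1-\frac14(1-e^{-\lambda\beta/2})+Ce^{-\lambda\eta}$.*

*(c) If $\chi\notin H^\perp$ and $w(v)=\mathbb E(1-\operatorname{Re}\chi(\Delta v))$, then*
$$|H|^{-1}\sum_{v\in N}e^{-\lambda d(v)-tw(v)}\le\tfrac12(1+e^{-2t\eta})+Ct/\lambda+Ce^{-\lambda\eta}.$$

*Proof.* Let $A$ be the additive group generated by a Poisson$(\lambda)$ number of independent copies of $\Delta$. Define $B$ and $S$ by the formulas of Lemma 1. Then
$$\mathbb P(v\in B)=e^{-\lambda d(v)},\qquad\mathbb P(AR\ne R)\le Ce^{-\lambda\eta}.$$
The quantity in (a) equals $\mathbb E|B|/|H|$, so (a) follows from Lemma 1.

(b) Here $S\ne R$. Split the sample into two independent Poisson$(\lambda/2)$ samples, generating $A_1$ and $A_2$. With probability at least $\frac12$ we have $A_1R=R$. Condition on such an $A_1$.

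If $|B|=|H|$, then $A\subset bS$ for a unit $b$. The ideal $b^{-1}A_1S$ of $S$ lies in no maximal ideal of $R$, so $A_1S=bS$. Thus $|B|=|H|$ forces $A_1S$ to be a trap containing $A_2$. This has conditional probability at most $e^{-\lambda\beta/2}$. Otherwise $|B|\le|H|/2$. This proves (b).

(c) The left side equals $|H|^{-1}\mathbb E\sum_{v\in B}e^{-tw(v)}$. The event $AR\neq R$ contributes at most $Ce^{-\lambda\eta}$. If $AR=R$ and $|B|<|H|$, then the normalized sum is at most $\frac12$.

In the remaining case, $A\subset bS$ and $B=b^{-1}H$. The proper ideal $\{s\in S:\chi(sH)=1\}$ of $S$ lies in a maximal ideal $\mathfrak m$ of $R$. So $\chi$ is nontrivial on $rB$ for every $r\in A\setminus\mathfrak m$. For a fresh copy of $\Delta$, with $A$ held fixed, this gives
$$\pi:=\mathbb P_\Delta(\chi\text{ is nontrivial on }\Delta B)\ge\eta-\mathbb P_\Delta(\Delta\notin A).$$
On $B$, the function $w$ has mean $\pi$ and lies in $[0,2\pi]$. By (6), the normalized sum is at most
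$$\tfrac12(1+e^{-2t\pi})\le\tfrac12(1+e^{-2t\eta})+t\,\mathbb P_\Delta(\Delta\notin A).$$
Finally, with $p_r=\mathbb P(\Delta=r)$, we have $\mathbb E\,\mathbb P_\Delta(\Delta\notin A)\le\sum_rp_re^{-\lambda p_r}\le|R|/\lambda$. ∎

**Proposition 3.** *Let $M$ be an $n\times(n+u)$ matrix over $R$ with independent $\alpha$-balanced, $\beta$-untrapped entries. If $n\alpha-\log n\to\infty$ and $n^2\beta\to\infty$, then $\mathbb E\#\operatorname{Sur}(\operatorname{cok}M,N)\to|N|^{-u}$.*

*Proof.* Put $\omega=n\alpha-\log n$. By decreasing $\alpha$, we may assume $\omega\le\log n$. Then, for large $n$,
$$\eta n=2\log n+2\omega-o(1),\qquad2\log n\le\eta n\le4\log n.$$

**Reduction to one column.** Identify $F\in\operatorname{Hom}(R^n,N)$ with $(v_1,\dots,v_n)\in N^n$. The moment equals $\sum_{F\text{ onto}}\mathbb P(FM=0)$.

Let $\psi_j$ be the function $\psi$ of §2 for $z_i=\xi_{ij}v_i$, and put $Z_j(F)=\sum_\chi e^{-\psi_j(\chi)/2}$. By (4), independence of the columns, and the AM–GM inequality,
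$$|\nu^m\,\mathbb P(FM=0)-1|\le\prod_jZ_j-1\le\frac1m\sum_jZ_j^m-1.$$
There are $(1-o(1))\nu^n$ surjections. So it suffices to prove, uniformly in $j$, that
$$\nu^{-n}\sum_{F\text{ onto}}Z_j(F)^m\le1+o(1).\tag{7}$$
Fix $j$ and drop it from the notation.

**Assigning a subgroup to $F$.** Among the nested nonempty sets $\{\chi:\psi(\chi)\le4^k\log\log n\}$, for $0\le k\le\nu$, two consecutive ones coincide. By subadditivity of $\sqrt\psi$, that set is a subgroup $H^\perp$. Assign one such $H$ to each surjection $F$, and let $\mathcal F_H$ be the set of surjections assigned to $H$.

Fix $H$. For any $F\in N^n$, put
$$\sigma=\sum_i\mathbb P(\Delta_iv_i\notin H),\qquad\psi_*=\min_{\chi\notin H^\perp}\psi(\chi),$$
with $\psi_*=\infty$ if $H=0$. On $\mathcal F_H$ we have $\psi_*>\log\log n$, and $\sigma\le4^\nu\log\log n$ by (5). By (5) and (6),
$$Z^m\le[N:H]^mQ,\qquad Q:=\Big(\frac{1+e^{-\sigma}}2\Big)^m\exp\big(2\nu me^{-\psi_*/2}\big).$$
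Write $\langle g\rangle=|H|^{-n}\sum_{F\in N^n}g(F)$. Since $\nu^{-n}[N:H]^m=[N:H]^u|H|^{-n}$, inequality (7) will follow from
$$\langle Q\,\mathbf 1_{\mathcal F_H}\rangle\le\mathbf 1_{H=N}+o(1).\tag{8}$$

Both $\sigma$ and $\psi(\chi)$ are sums over the coordinates of $F$. Lemma 2(a) therefore gives
$$\langle e^{-\lambda\sigma}\rangle\le\exp(Cne^{-\lambda\eta}).\tag{9}$$
For $0<\varepsilon<1$, apply Lemma 2(c) with $t=\varepsilon/(2\eta)$. Use $\frac12(1+e^{-\varepsilon})\le1-\frac\varepsilon2+\frac{\varepsilon^2}4$ and $\mathbf 1_{\psi\le y}\le e^{t(y-\psi)}$, and sum over $\chi\notin H^\perp$. The result is
$$\big\langle e^{-\lambda\sigma}\mathbf 1_{\psi_*\le(1-\varepsilon)\eta n}\big\rangle\le\nu\exp\Big(n\Big(-\frac{\varepsilon^2}4+\frac{C\varepsilon}{\lambda\eta}+Ce^{-\lambda\eta}\Big)\Big).\tag{10}$$
We prove (8) in three steps.

**Step 1.** Take $\lambda=\sqrt{\log n}/\eta$. Then $\lambda\sigma=o(n)$ on $\mathcal F_H$. By (9), and by (10) with $\varepsilon=\frac12$,
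$$\langle\mathbf 1_{\mathcal F_H}\rangle\le e^{o(n)},\qquad\langle\mathbf 1_{\mathcal F_H}\mathbf 1_{\psi_*\le\eta n/2}\rangle\le e^{-n/16+o(n)}.$$
The second factor of $Q$ is $e^{o(n)}$ on $\mathcal F_H$. So the maps with $\sigma>1$ or $\psi_*\le\eta n/2$ contribute $o(1)$ to (8).

**Step 2.** The remaining maps have $\sigma\le1$ and $\psi_*>\log n$. By (6), they satisfy $Q\le\exp(-n\sigma/4+O(\sqrt n))$. Take $\lambda=n/8$, so that $\lambda\eta\ge\frac14\log n$.

By (9), those with $\sigma>n^{-1/8}$ contribute at most $\exp(-n^{7/8}/8+O(n^{3/4}))=o(1)$. Now take $\varepsilon=32C/\log n$ in (10), with $C$ the constant appearing there. Those with $\psi_*\le(1-\varepsilon)\eta n$ contribute at most $\exp(-\varepsilon^2n/8+O(n^{3/4}))=o(1)$.

**Step 3.** The remaining maps have $\sigma\le n^{-1/8}$ and $\psi_*\ge\eta n-O(1)$. Hence $me^{-\psi_*/2}=O(e^{-\omega})=o(1)$. By (6),
$$Q\le(1+o(1))e^{-\lambda\sigma},\qquad\text{where now }\lambda=\tfrac n2(1-n^{-1/8}).$$
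For this $\lambda$ we have $ne^{-\lambda\eta}\to0$. There are three cases.

- If $H=N$, the contribution is at most $1+o(1)$.
- If $H$ is a proper submodule and $v\notin H$, then $\{r:rv\in H\}$ is a proper ideal, so $\mathbb P(\Delta_iv\notin H)\ge\eta$. A surjection does not lie in $H^n$. So the contribution is at most $(1+o(1))\big((1+\nu e^{-\lambda\eta})^n-1\big)=o(1)$.
- If $H$ is not a submodule, Lemma 2(b) bounds the contribution by $\exp\big(-\frac n4(1-e^{-\lambda\beta/2})+o(1)\big)$. This tends to $0$ because $n^2\beta\to\infty$.

This proves (8). ∎

## 4. Proof of Theorem A

**Sufficiency.** Choose $e$ such that $\prod_{\mathfrak p\in P}\mathfrak p^e$ kills $N$, and let $R=T/\prod_{\mathfrak p\in P}\mathfrak p^{e+1}$. Then $\operatorname{cok}_PM_n\simeq N$ if and only if $\operatorname{cok}M_n\otimes R\simeq N$. Apply Proposition 3 and (M1).

**Necessity.** Let the entries be copies of $\xi=\xi^{(n)}$. Suppose that (1) fails for some $I$, and put $R=T/I$. Then there are a trap $a+bS$ and a subsequence along which $\mathbb P(\xi\notin a+bS)=O(n^{-2})$. Choose them with $|S|$ minimal, and work along this subsequence.

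With probability bounded below, all entries lie in the trap. Conditioned on this event, the reduction of $M_n$ is $aJ+bM'$, where $J$ is the all-ones matrix and $M'$ has i.i.d. entries in $S$.

By lying over, the entries of $M'$ are $(\alpha_n-O(n^{-2}))$-balanced in $S$. A trap $a'+b'S'$ of $S$ gives a trap $(a+ba')+bb'S'$ of $R$. So, by minimality, these entries are $\beta'$-untrapped in $S$ with $n^2\beta'\to\infty$. Thus Proposition 3 applies to $M'$ over $S$. It also applies to a uniform matrix over $S$. By (M1), the probability that the cokernel is isomorphic to $S^{k+1}$ has the same limit in both models.

In the uniform model, the leading square block of size $n-k-1$ is invertible with probability at least a constant $c_S>0$. Its Schur complement is then uniform, and vanishes with probability $|S|^{-(k+1)(k+1+u)}$. Hence
$$\lim\mathbb P(\operatorname{cok}M'\simeq S^{k+1})\ge c_S|S|^{-(k+1)(k+1+u)}.$$

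When $\operatorname{cok}M'\simeq S^{k+1}$, the cokernel of $aJ+bM'$ over $R$ surjects onto a quotient of $R^{k+1}$ by one element. Since $R$ is a product of quotients of discrete valuation rings, that quotient surjects onto $R^k$. Therefore, with $c>0$ independent of $k$,
$$\liminf\mathbb P(\operatorname{cok}_PM_n\text{ surjects onto }R^k)\ge c\,|S|^{-(k+1)(k+1+u)}.$$
If universality held at $P$, then (M2) would bound this limit by $|R|^{-ku}/|\mathrm{GL}_k(R)|=O(|R|^{-k^2})$. Since $|S|<|R|$, this is a contradiction for large $k$. ∎

## 5. All large primes at once

Assume hypotheses 1, 2 and 4 of Theorem B, and let $n$ be large. Implied constants now depend only on $K$. Let $X_1,\dots,X_{n+1}$ be the first $n+1$ columns of $M_n$. If $u=0$, let $X_{n+1}$ be an independent copy of $X_1$. Put
$$\theta=e^{-2c_0\alpha n}\le n^{-20},\qquad\delta=10^{-3},\qquad k_{\mathfrak p}=T/\mathfrak p.$$

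Let $r_{\mathfrak p}$ be the characteristic of $k_{\mathfrak p}$ if $K$ is a number field, and let $r_{\mathfrak p}=q_{\mathfrak p}$ if $K$ is a function field. In both cases there are $O(x)$ primes with $r_{\mathfrak p}\le x$. Hence, for $L,x\ge2$,
$$\sum_{r_{\mathfrak p}>L}r_{\mathfrak p}^{-2}=O(1/L),\qquad\sum_{r_{\mathfrak p}\le x}r_{\mathfrak p}^{-1}=O(\log x).\tag{11}$$

This section proves the following.

**Proposition 4.** *Let $L\ge2$. With probability $1-O(L^{-1}+\theta^{1/4})$, the vectors $X_1,\dots,X_n$ are linearly independent over $K$, and $X_1,\dots,X_{n+1}$ span $k_{\mathfrak p}^n$ for every prime with $r_{\mathfrak p}>L$.*

### 5.1 Notation and basic bounds

Put $\Delta_{ij}=\xi_{ij}-\xi_{ij}'$. It is nonzero modulo any given prime with probability at least $\alpha$. Define a random vector $Y^{(j)}\in T^n$ with independent coordinates as follows.

- For a number field, coordinate $i$ is a copy of $\Delta_{ij}$ with probability $1/64$, and is $0$ otherwise.
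- For a function field, each coordinate is a uniform random sign with probability $\alpha/1280$, and is $0$ otherwise.

The law of $Y^{(j)}$ does not depend on any prime. Its coordinates are $(\alpha/1280)$-balanced modulo every prime.

We use Odlyzko's bound: a vector with independent $\gamma$-balanced coordinates lies in a given subspace of codimension $\kappa$ with probability at most $(1-\gamma)^\kappa$. This holds because, on the subspace, some $\kappa$ coordinates are determined by the others.

For a matrix $\mathcal X$ over $T$, let $\mathcal D(\mathcal X)$ be the set of primes modulo which its rank is smaller than its rank over $K$. All these primes divide any nonzero minor of maximal size.

By the product formula, a nonzero $x\in T$ has at most $h(x)/\log2$ prime divisors. A minor of size at most $n$ has height at most the sum of the heights of its entries, plus $O(n\log n)$. Also $h(x-y)\le h(x)+h(y)+O(1)$. Consequently there is a number $D\ge1$ such that
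$$\mathbb E|\mathcal D(\mathcal X)|\le D=O(n^2\theta^{-1/2})\tag{12}$$
whenever $\mathcal X$ is a fixed submatrix of a matrix with at most $n$ columns, each distributed as some $X_j$ or $Y^{(j)}$.

Let $W_{t,\mathfrak p}$ be the span of $X_1,\dots,X_t$ modulo $\mathfrak p$, and put $\mathcal D_t=\mathcal D(X_1,\dots,X_t)$. For a subspace $W\subset k_{\mathfrak p}^n$, let $W^\perp$ be its orthogonal space for the dot product. Call $W$ **sparse** if $W^\perp$ contains a nonzero vector with at most $\delta n$ nonzero coordinates.

### 5.2 Sparse subspaces

**Lemma 5.** *Let $n/2\le t\le n$. For each $\mathfrak p$, the space $W_{t,\mathfrak p}$ is sparse with probability at most $ne^{-\alpha n/32}$. The probability that it is sparse for some $\mathfrak p$ is at most $2Dne^{-\alpha n/32}$.*

*Proof.* If $x\in k_{\mathfrak p}^n$ has $s$ nonzero coordinates, then (4)–(6) give
$$\mathbb P(x\cdot X_j=0)\le\tfrac12(1+e^{-\alpha s})\le e^{-\min(\alpha s,1)/4}=:p_s.$$

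Suppose $W_{t,\mathfrak p}$ is sparse. Choose a nonzero $x\in W_{t,\mathfrak p}^\perp$ with smallest support $J$, and put $s=|J|\le\delta n$. The $J\times[t]$ submatrix has rank $s-1$ modulo $\mathfrak p$. So there is a set $I\subset[t]$ of size $s$ such that the $J\times I$ submatrix has rank $s-1$ modulo $\mathfrak p$. This submatrix determines $x$ up to a scalar, and the other $t-s\ge n/4$ columns are orthogonal to $x$.

For a fixed $\mathfrak p$, the probability is therefore at most
$$\sum_{1\le s\le\delta n}\binom ns^2p_s^{\,n/4}\le ne^{-\alpha n/32}.\tag{13}$$
Here we used $\binom ns^2\le\min(n^{2s},e^{n/50})\le e^{\min(\alpha s,1)n/32}$.

Apply this bound to one fixed prime. Outside an event of probability at most $ne^{-\alpha n/32}$, every set of at most $\delta n$ rows of $(X_1,\dots,X_t)$ is independent modulo that prime, hence over $K$.

In that case we can choose $I$ above so that the $J\times I$ submatrix is also nonsingular over $K$. To do so, take $s-1$ columns of the $J\times[t]$ submatrix that are independent modulo $\mathfrak p$, and add one outside their $K$-span. Then $\mathfrak p$ belongs to the set $\mathcal D$ of the $J\times I$ submatrix. Condition on this submatrix and take a union bound over those primes. By (12), this multiplies (13) by at most $D$. ∎

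### 5.3 Comparing $X_j$ with $Y^{(j)}$

**Lemma 6.** *If $W\subset k_{\mathfrak p}^n$ has codimension $\kappa\ge1$ and is not sparse, then*
$$\mathbb P(X_j\in W)\le\tfrac23\,\mathbb P(Y^{(j)}\in W)+r_{\mathfrak p}^{-\kappa}+\theta.$$

*Proof.* Write $2U=U+U$, and similarly $3U$ and $4U$. If $U$ is a finite symmetric subset of an abelian group and $0\in U$, then
$$2U\text{ is a subgroup, or }|4U|\ge2|U|.\tag{14}$$
Indeed, if $2U$ is not a subgroup, there is $x\in3U\setminus2U$. Then $U$ and $x+U$ are disjoint subsets of $4U$.

Put $k=k_{\mathfrak p}$ and fix a nontrivial additive character $\tau$ of $k$. The characters of $k^n/W$ are $y\mapsto\tau(x\cdot y)$ for $x\in W^\perp$. Let $\mu$ be the uniform probability measure on $W^\perp$, and put
$$\psi(x)=\sum_i\mathbb E\big(1-\operatorname{Re}\tau(\Delta_{ij}x_i)\big),\qquad U_s=\{x\in W^\perp:\psi(x)\le s\}.$$
By (4),
$$\mathbb P(X_j\in W)\le\int e^{-\psi/2}\,d\mu=\int_0^\infty\tfrac12e^{-s/2}\mu(U_s)\,ds.$$
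We shall find $\varphi\ge0$ on $W^\perp$ such that $\mathbb P(Y^{(j)}\in W)\ge\int e^{-\varphi/2}d\mu$ and
$$\mu(U_s)\le\tfrac23\,\mu\{\varphi\le s\}+r_{\mathfrak p}^{-\kappa}\qquad\text{for }0<s<\delta\alpha n/80.\tag{15}$$
Integrating (15) proves the lemma, because larger $s$ contribute at most $e^{-\delta\alpha n/160}\le\theta$. Fix $s$ in this range and write $U=U_s$.

**Number fields.** Take $\varphi=\psi/16$. Since $1-y\ge e^{-2y}$ on $[0,\frac12]$, the Fourier transform of $Y^{(j)}$ at $x$ is at least $e^{-\psi(x)/32}$. This gives the required lower bound on $\mathbb P(Y^{(j)}\in W)$.

Subadditivity of $\sqrt\psi$ gives $4U\subset\{\varphi\le s\}$. By (14), inequality (15) holds unless $G=2U$ is a subgroup. Suppose that it is.

On $G$ we have $\psi\le4s<\delta\alpha n$. On a line $kx\subset W^\perp$, the mean of $\psi$ is at least $\alpha|\operatorname{supp}x|>\delta\alpha n$. So $G$ contains no line. Let $b_1,\dots,b_f$ be a basis of $k$ over $\mathbb F_p$. Then
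$$\bigcap_ib_i^{-1}G=\{x:kx\subset G\}=0.$$
It follows that $[W^\perp:G]^f\ge|W^\perp|=p^{f\kappa}$. Hence $\mu(U)\le\mu(G)\le p^{-\kappa}$, which proves (15).

**Function fields.** By hypothesis 4, all $\Delta_{ij}$ in column $j$ have the law of a single variable $\Delta$. Put $\psi_1(x)=\sum_i(1-\operatorname{Re}\tau(x_i))$. Then $\psi(x)=\mathbb E\psi_1(\Delta x)$, and $\sqrt{\psi_1}$ is subadditive. Take $\varphi=\alpha\psi_1/320$. As before, the Fourier transform of $Y^{(j)}$ is at least $e^{-\alpha\psi_1/640}=e^{-\varphi/2}$.

Let $V=\{x\in W^\perp:\alpha\psi_1(x)\le20s\}$, so that $4V\subset\{\varphi\le s\}$. For $x\in U$, Markov's inequality gives $\mathbb P(\Delta x\notin V)\le\alpha/20$. Call $d\in k^\times$ *good* if $dx\in V$ for at least $0.9|U|$ elements $x\in U$. By Markov's inequality again,
$$\mathbb P(\Delta\text{ is neither zero nor good})\le\alpha/2.$$
So there is a good element $d_0$, and $|V|\ge0.9|U|$. For every proper subfield $k'\subset k$, hypothesis 4 gives $\mathbb P(\Delta\notin d_0k')\ge\alpha$. Therefore the ratios $d/d_0$, with $d$ good, generate the field $k$.

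If $|4V|\ge1.5|U|$, then (15) holds. Otherwise $|4V|<2|V|$, so by (14) the set $G=2V$ is a subgroup, and $|G|<1.5|U|$. For good $d$, the groups $d^{-1}G$ and $d_0^{-1}G$ share at least $0.8|U|>|G|/2$ elements, so they are equal. Thus the subfield $\{z\in k:zG\subset G\}$ contains every ratio $d/d_0$. Hence $G$ is a $k$-subspace.

On $G$ we have $\psi_1\le80s/\alpha<\delta n$. The mean of $\psi_1$ on a line $kx\subset W^\perp$ is $|\operatorname{supp}x|>\delta n$. So $G=0$, and $0.9|U|\le|V|=1$. Thus $|U|=1$ and $\mu(U)=|k|^{-\kappa}$, which proves (15). ∎

### 5.4 Swapping while preserving a drop in rank

For a subspace $W\subset k_{\mathfrak p}^n$ of codimension $\kappa$, put $\rho(W)=\max_{j\le n+1}\mathbb P(X_j\in W)$. Call $W$ **irregular** if
$$\rho(W)>20(r_{\mathfrak p}^{-\kappa}+\theta).$$
An irregular subspace is necessarily proper.

**Lemma 7.** *Let $0\le t\le n$.*

*(i) For each $\mathfrak p$, the space $W_{t,\mathfrak p}$ is irregular with probability at most $\theta$.*

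*(ii) The probability that $W_{t,\mathfrak p}$ is irregular for some $\mathfrak p\in\mathcal D_t$ is at most $D\theta$.*

*Proof.* If $t<n/2$, Odlyzko's bound gives $\rho(W_{t,\mathfrak p})\le e^{-\alpha n/2}\le\theta$, so there is nothing to prove. Assume $t\ge n/2$. Lemma 5 handles sparse subspaces.

We first prove (ii). Fix $j$, and consider the pairs $(\mathfrak p,W)$ such that $W$ is irregular, $W$ is not sparse, and $\rho:=\rho(W)=\mathbb P(X_j\in W)$. For such a pair, Lemma 6 gives
$$\mathbb P(Y^{(j)}\in W)-\theta\ge\tfrac32\cdot\tfrac{19}{20}\rho-\tfrac1{20}\rho\ge\tfrac43\rho.$$

Put $\ell=\lceil0.99n\rceil$. Let $Y_1,\dots,Y_\ell$ be independent copies of $Y^{(j)}$, independent of the $X_i$. By Odlyzko's bound, $Y^{(j)}$ lies in a given subspace of dimension less than $\ell$ with probability at most $e^{-\alpha n/128000}\le\theta$.

Let $\mathcal G$ be the event that $Y_1,\dots,Y_\ell$ reduce modulo $\mathfrak p$ to linearly independent vectors of $W$. Exposing them one at a time gives
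$$\mathbb P(\mathcal G)\ge(4\rho/3)^\ell.$$
In particular $\dim W\ge\ell$, so we may assume $t\ge\ell$.

Say that a family $\mathcal X$ of vectors in $T^n$ *witnesses* $(\mathfrak p,W)$ if it spans $W$ modulo $\mathfrak p$ and $\mathfrak p\in\mathcal D(\mathcal X)$. Let $E(\mathfrak p,W)$ be the event that $X_1,\dots,X_t$ witness $(\mathfrak p,W)$. For $I\subset[t]$ with $|I|=t-\ell$, put
$$\mathcal X_I=(Y_1,\dots,Y_\ell,\ X_i:i\in I),$$
and let $E_I(\mathfrak p,W)$ be the event that $\mathcal X_I$ witnesses $(\mathfrak p,W)$.

Suppose that $E(\mathfrak p,W)$ and $\mathcal G$ both occur. Complete $Y_1,\dots,Y_\ell$ to a basis of $W$ modulo $\mathfrak p$, using $\dim W-\ell$ of the $X_i$. These $\dim W$ vectors are independent over $K$. The $K$-rank of $X_1,\dots,X_t$ exceeds $\dim W$, so we can add one more $X_i$ outside their $K$-span. We have now used $\dim W+1-\ell\le t-\ell$ indices. Enlarge this index set arbitrarily to a set $I$ of size $t-\ell$.

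Then $E_I(\mathfrak p,W)$ occurs, and the $\ell$ vectors $X_i$ with $i\in[t]\setminus I$ lie in $W$. For fixed $I$, these vectors are independent of $\mathcal X_I$. A union bound over $I$ gives
$$\mathbb P(E(\mathfrak p,W))\,(4\rho/3)^\ell\le\sum_I\mathbb P(E_I(\mathfrak p,W))\,\rho^\ell.\tag{16}$$

A family $\mathcal X_I$ witnesses at most $|\mathcal D(\mathcal X_I)|$ pairs. Cancel $\rho^\ell$ in (16), then sum over the pairs and over $j$. By (12), the non-sparse subspaces contribute at most
$$(n+1)\binom n\ell\Big(\frac34\Big)^\ell D\le(n+1)e^{-n/5}D,$$
where we used $\binom n\ell\le e^{0.06n}$. Adding the bound of Lemma 5 gives a total of at most $D\theta$. This proves (ii).

For (i), fix $\mathfrak p$ and delete the requirement $\mathfrak p\in\mathcal D(\mathcal X)$ from the definition of witnessing. Inequality (16) still holds, since the additional $X_i$ is no longer needed. Each family now witnesses only one $W$. So the total probability is at most $(n+1)e^{-n/5}+ne^{-\alpha n/32}\le\theta$. ∎

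### 5.5 Proof of Proposition 4

The space $W_{t,\mathfrak p}$ has codimension at least $n-t$ and is independent of $X_{t+1}$. By Lemma 7(i),
$$\mathbb P(X_1,\dots,X_n\text{ are dependent mod }\mathfrak p)\le\sum_{t<n}\big(20r_{\mathfrak p}^{-(n-t)}+21\theta\big)\le\frac{40}{r_{\mathfrak p}}+21n\theta.\tag{17}$$
This also bounds $\mathbb P(\mathfrak p\in\mathcal D_t)$ for $t\le n$. Dependence over $K$ implies dependence modulo every prime. Letting $r_{\mathfrak p}\to\infty$ in (17) shows that $X_1,\dots,X_n$ are dependent over $K$ with probability at most $21n\theta$.

Suppose they are independent over $K$, but $X_1,\dots,X_{n+1}$ do not span $k_{\mathfrak p}^n$. Then $X_{t+1}\in W_{t,\mathfrak p}$ for at least two values $t\in\{0,\dots,n\}$. For the larger value, $\dim W_{t,\mathfrak p}<t$, so $\mathfrak p\in\mathcal D_t$.

Whenever $\mathfrak p\in\mathcal D_t$, the codimension of $W_{t,\mathfrak p}$ is at least $n-t+1$. Condition on $X_1,\dots,X_t$ and use Lemma 7(ii). The probability that the conclusion of the proposition fails is at most
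$$21n\theta+(n+1)D\theta+20\sum_{t=0}^n\mathbb E\sum_{\substack{\mathfrak p\in\mathcal D_t\\ r_{\mathfrak p}>L}}\big(r_{\mathfrak p}^{-(n-t+1)}+\theta\big).$$
By (12), the summands $\theta$ and the primes with $r_{\mathfrak p}>1/\theta$ contribute $O(nD\theta)$. By (17) and (11), the rest of the sum is at most
$$\sum_{L<r_{\mathfrak p}\le1/\theta}\Big(\frac{40}{r_{\mathfrak p}}+21n\theta\Big)\frac{40}{r_{\mathfrak p}}=O(L^{-1}+n^2\theta).$$
Finally, $nD\theta+n^2\theta=O(n^3\theta^{1/2})=O(\theta^{1/4})$. ∎

## 6. Conclusion of the proofs, and sharpness

**Proof of Theorem B.** Let $P=\{\mathfrak p:r_{\mathfrak p}\le L\}$, with $L$ large enough that $P$ contains the support of $N$. Theorem A gives universality at $P$.

If $u\ge1$, Proposition 4 shows that $\operatorname{cok}M_n\simeq\operatorname{cok}_PM_n$ with probability $1-O(1/L)-o(1)$. Letting $n\to\infty$ and then $L\to\infty$ gives (2). If $u=0$, then $\limsup\mathbb P(\operatorname{cok}M_n\simeq N)\le\mu_P(N)$, which tends to $0$ as $L\to\infty$. This is again (2).

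For any $u\ge0$, on the event of Proposition 4 the cokernel is finite, and $M_n$ has corank at most one modulo every $\mathfrak p\notin P$. On that event, $\operatorname{cok}M_n$ is cyclic if and only if $\operatorname{cok}_PM_n$ is cyclic. The $\mu_P$-measure of the cyclic modules is the product, over $q=q_{\mathfrak p}$ with $\mathfrak p\in P$, of
$$\Big(1+\sum_{e\ge1}\frac1{q^{eu}q^{e-1}(q-1)}\Big)\prod_{j>u}(1-q^{-j})=\Big(1+\frac1{q^{u+1}(q-1)}\Big)\prod_{j>u+1}(1-q^{-j}).$$
Letting $n\to\infty$ and then $L\to\infty$ gives (3). ∎

**Proof of Corollary C.** Suppose the support generates $T$. Then so does a finite subset $\Sigma$ of the support containing $0$ and $1$. A trap containing $0$ has the form $bS$. If it also contains $1$, then $b^{-1}\in S$, hence $b\in S$ by finiteness, and the trap is $S$ itself. So $\Sigma$ lies in no trap modulo any ideal. It also lies in no residue class modulo a prime. Theorem B therefore applies for large $n$, with $\alpha=\min_{x\in\Sigma}\mathbb P(\xi=x)$.

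Conversely, suppose the support generates a proper subring $B$. We claim that $B$ fails to surject onto some finite quotient $T/I$. This is clear if $B$ is finite. Otherwise $T$ is a finitely generated $B$-module, and $B$ is not a field. Nakayama's lemma gives a maximal ideal $\mathfrak n$ of $B$ with $B+\mathfrak nT\ne T$, and we take $I=\mathfrak nT$.

Thus $\beta_n(I)=0$, and by Theorem A universality fails at the set $P$ of primes dividing $I$. But for $u\ge1$, the right side of (2) is a probability measure whose $P$-part is $\mu_P$. So (2) would imply universality at $P$. ∎

**The density.** Take $T=\mathbb Z$ and Bernoulli$(\alpha_n)$ entries with $n\alpha_n\le\log n+O(1)$. There is a zero row with probability bounded away from $0$. So universality at any nonempty $P$ fails, and so does (2) for $u\ge1$. Thus the condition $n\alpha_n-\log n\to\infty$ in Theorem A is sharp, and the density in Theorem B is sharp up to the constant.

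**The height.** Koplewitz showed that some size bound is needed (see [NW]). The following Chinese remainder construction shows that ours has the right shape.

Take $T=\mathbb Z$. For each $y\in\{0,1\}^m$, choose a different prime $p_y$ with $n<p_y\le e^{O(n)}$. Choose integers $0\le a_j<\prod_yp_y$ with $a_j\equiv-y_j\pmod{p_y}$ for all $y$. Start with a matrix of independent fair bits, and add $a_j$ to entry $(1,j)$.

The entries are $\frac12$-balanced modulo every prime and have logarithmic height at most $e^{O(n)}$. The first row always vanishes modulo some $p_y>n$. So $\mathbb P(\operatorname{cok}M_n\simeq N)=0$ whenever $n\ge|N|$. Hence $c_0$ cannot be replaced by an arbitrarily large constant.

## References

[CL] H. Cohen and H. W. Lenstra, *Heuristics on class groups of number fields*, Number Theory Noordwijkerhout 1983, Springer, 1984, 33–62.

[JLY] J. Jung, J. Lee and M. Yu, *Sharp threshold for universality of cokernels of classical random matrix models over the p-adic integers*, arXiv:2603.12879.

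[KKS] J. Kahn, J. Komlós and E. Szemerédi, *On the probability that a random ±1-matrix is singular*, J. Amer. Math. Soc. 8 (1995), 223–240.

[Le] J. Lee, *Sharp threshold for universality of cokernels of random matrices over finite fields*, arXiv:2511.13070.

[Lv] N. Lvov, *Universality results for random matrices over finite local rings*, arXiv:2601.10821.

[M] K. Maples, *Singularity of random matrices over finite fields*, preprint, 2010.

[NP] H. H. Nguyen and E. Paquette, *Surjectivity of near-square random matrices*, Combin. Probab. Comput. 29 (2020), 267–292.

[NW] H. H. Nguyen and M. M. Wood, *Random integral matrices: universality of surjectivity and the cokernel*, Invent. Math. 228 (2022), 1–76; arXiv:1806.00596.

[R] I. Rajagopal, *Universality for cokernels of partially random integral matrices*, arXiv:2607.06952.

[S] J. Shen, *Sharp threshold for universality of rational canonical forms over a finite field*, arXiv:2609.01413.

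[SW] W. Sawin and M. M. Wood, *The moment problem for random objects in a category*, preprint, 2022.

[TV] T. Tao and V. Vu, *On random ±1 matrices: singularity and determinant*, Random Structures Algorithms 28 (2006), 1–23.

[W] M. M. Wood, *Random integral matrices and the Cohen–Lenstra heuristics*, Amer. J. Math. 141 (2019), 383–398.

[Y] E. Yan, *Universality for cokernels of Dedekind domain valued random matrices*, arXiv:2301.09196.
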